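\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\tK{\widetilde{K}}
\newcommand\git{/\!\!/}
\newcommand\Db{\mathrm{D}^b}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
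\DeclareMathOperator{\LG}{LG}

\begin{document}
\title{Supersingular O'Grady sixfolds via symmetric sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Li and Zou proved that O'Grady's sixfold is a symplectic variety in every characteristic $p\geq3$, and that it is supersingular if and only if it is unirational, if and only if its Chow motive is of Tate type. We give a simpler proof of their theorem. The sheaves parametrized by the singular sixfold are invariant under $-1$, and we work with their linearizations. For all Mukai vectors at once, this reduces the resolution of singularities to the Morse lemma and the motive to a single Chern class identity.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a new proof of the main theorem of \cite{FLZ}, including the existence of O'Grady's resolution in odd characteristic. No result of \cite{FLZ} is used.

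\subsection{Background}
Let $k$ be an algebraically closed field of characteristic $p\geq 3$. Following Fu and Li \cite{FL}, a smooth projective variety $X$ is \emph{symplectic} if it is simply connected and carries a closed nondegenerate $2$-form. It is \emph{irreducible symplectic} if also $h^0(\Omega^2_X)=1$. It is \emph{$2^{nd}$-Artin supersingular} if its second crystalline cohomology has a single slope.

Let $A$ be an abelian surface, $v_0$ a Mukai vector with $v_0^2=2$, and $v=2v_0$. A polarization $H$ is \emph{$v$-generic} if all stable factors of semistable sheaves of class $v_0$ or $v$ have class $v_0$ or $v$. The moduli space $M_H(v)$ of semistable sheaves has the Albanese map
\[
a(E)=(\det E,\ \det\Phi(E)),
\]
where $\Phi$ is the Fourier transform. This map has the same fibers as the one defined by $c_1$ and $c_2$ in \cite{FLZ}. Write $K_H(A,v)$ for a fiber. The \emph{OG6 variety} $\tK_H(A,v)$ is its preimage in the blow-up of $M_H(v)$ along the reduced singular locus. Over $\mathbb C$ this is O'Grady's sixfold \cite{OG}, in the description of Lehn and Sorger \cite{LS}.

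\subsection{Earlier work}
Fu and Li conjectured that a supersingular symplectic variety without odd cohomology is unirational and has Tate motive. For OG6 varieties, the following is known.
\begin{itemize}
\item The conjecture is proved in \cite{FLZ}. That proof carries the local analysis of \cite{LS} to characteristic $p$, lifts the resolution, and computes $H^2$ by $p$-adic Hodge theory. It then reaches a special Mukai vector by a chain of liftable birational maps, which preserve motives. For that vector it specializes the resolved double cover of Mongardi--Rapagnetta--Sacc\`a \cite{MRS}, and applies the main theorem of \cite{FL} on moduli of sheaves on supersingular K3 surfaces.
\item Floccari \cite{Fl} computed the motive of complex OG6 varieties. Fu, Huang and Li \cite{FHL} proved that suitably liftable supersingular varieties of OG6 deformation type have Tate motive, if $p>6$ and the Artin invariant is not $4$. Both works use the double cover of \cite{MRS} in characteristic zero.
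\end{itemize}

\subsection{Main result}
\begin{theorem}[Fu--Li--Zou]\label{thm:main}
Let $p\geq3$, and let $A$, $v=2v_0$ and a $v$-generic $H$ be as above. Then $\tK=\tK_H(A,v)$ is a symplectic variety and a crepant resolution of $K_H(A,v)$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $A$ is supersingular;
\item $\tK$ is $2^{nd}$-Artin supersingular;
\item $\tK$ is unirational;
\item $\tK$ has rational Chow motive of Tate type;
\item algebraic classes span the rational $\ell$-adic and crystalline cohomology of $\tK$.
\end{enumerate}
When they hold, $\tK$ is irreducible symplectic.
\end{theorem}

The proof has three steps.
\begin{enumerate}[(a)]
\item We write $K_H(A,v)=Y/\tau$, where $Y$ parametrizes sheaves with a linearization for $-1$ and $\tau$ changes its sign. At the worst points, the three equations and the group $\PGL_2$ of \cite{LS} become one nondegenerate equation and the group $\mathrm O_2$, which is linearly reductive. The Morse lemma then gives the local model.
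\item On the stable part of $Y$ the diagonal is a Chern class of the invariant Ext complex. This gives the motive, with no change of Mukai vector and no K3 surface.
\item Birational maps therefore no longer need to lift. For unirationality it suffices to move one sheaf of class $v_0$ onto a theta divisor by derived equivalences.
\end{enumerate}
Characteristic zero is used only for non-emptiness, simple connectedness, and closedness of the form. The resolution is never lifted, and no $p$-adic Hodge theory is needed.

Several ideas are borrowed. The space $Y$ is a modular form of the double cover of Rapagnetta \cite{Ra} and \cite{MRS}, in the spirit of Beckmann and Oberdieck's description of fixed loci \cite{BO}. Over $\mathbb C$, the local model and its resolution are in \cite{KL,LS}, and its double cover is in \cite{MRS}. The diagonal formula is Markman's \cite{Ma}. It was applied to motives by B\"ulles \cite{Bu}, and to O'Grady's tenfold by Floccari, Fu and Zhang \cite{FFZ}. Step (c) is a simple case of Yoshioka's method \cite{Yo2}.

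Step (a) occupies \S\ref{sec:res} and Step (c) occupies \S\ref{sec:bir}. In \S\ref{sec:proof} we deduce unirationality, carry out Step (b), and conclude.

\medskip
\noindent\textbf{Convention:}
\begin{itemize}
\item Chow groups have rational coefficients, and $H^i(X)$ is rational crystalline cohomology.
\item $\iota$ is multiplication by $-1$, and $T=A\times\widehat A$. For $t=(x,L)\in T$ put $E_t=t_x^*E\otimes L$.
\item The class $v(E)=\ch(E)$ lies in $\widetilde\NS(A)=\ZZ\oplus\NS(A)\oplus\ZZ$, where $(r,c,s)^2=c^2-2rs$. Thus $\chi(E,E')=-\langle v(E),v(E')\rangle$. A Mukai vector is the class of a nonzero sheaf.
\item We write $v_0=(r,c,s)$. After twisting by a power of $H$, we assume $s\ne0$.
\end{itemize}

\section{O'Grady--Lehn--Sorger's resolution through symmetric sheaves}\label{sec:res}
In this section $A$ is an arbitrary abelian surface over $k$.

\subsection{Sheaves on abelian surfaces}\label{subsec:sheaves}
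We recall some standard facts \cite{HL,La}. Obstructions to deforming a sheaf $E$ lie in the kernel $\Ext^2(E,E)_0$ of the trace, which has dimension $\dim\End(E)-1$. The hull of $E$ is cut out in $\Ext^1(E,E)$ by that many formal equations, whose quadratic part is the Yoneda square. The projective scheme $M_H(w)$ is a quotient $Q\git\PGL_m$, with $Q$ open in a Quot scheme and affine over $M_H(w)$. Over the stable locus $Q$ is a principal bundle, and the associated $\PP^{m-1}$-bundle $P$ carries a universal sheaf $\cE$.

Put $e(G)=\dim\Ext^1(G,G)$. The first lemma goes back to Mukai \cite{Mu}.

\begin{lemma}\label{lem:mukai}
\begin{enumerate}[\upshape(i)]
\item A nonzero sheaf $G$ has $e(G)\geq2$. In particular $v(G)^2\geq0$ if $G$ is simple.
\item If $0\to G_1\to G\to G_2\to0$ is exact and $\Hom(G_1,G_2)=0$, then $e(G_1)+e(G_2)\leq e(G)$. For $G\in\Db(A)$ one has $\sum_i e(\mathcal H^iG)\leq e(G)$.
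\item An object $G$ with $e(G)=2$ is a shift of a sheaf that is stable for every polarization, and $v(G)^2=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The number $e(G)=v(G)^2+2\dim\End(G)$ is even. If it vanishes, then $G_t\cong G$ for $t$ near $0$, hence for all $t\in T$. Translations force $G$ to have positive rank, and then $\det(G\otimes L)$ varies with $L$, a contradiction.

(ii) In the spectral sequence of the filtration, the differentials touching $\bigoplus\Ext^1(G_i,G_i)$ come from $\Hom(G_1,G_2)$ or go to its dual $\Ext^2(G_2,G_1)$. In the spectral sequence $E_2^{i,j}=\bigoplus_l\Ext^i(\mathcal H^lG,\mathcal H^{l+j}G)$, the term $E_2^{1,0}$ survives because $0\leq i\leq2$.

(iii) By (i) and (ii), $G$ is a shifted sheaf with no nonzero proper subsheaf $G_1$ such that $\Hom(G_1,G/G_1)=0$. So it is pure and semistable, and its stable factors are all isomorphic. Then $2-2\dim\End(G)=v(G)^2\geq0$ by (i). Hence $G$ is simple and has only one factor.
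\end{proof}

The next lemma is \cite[Lemma 4]{Ma}. We include a proof since we need it in Chow groups over $k$.

\begin{lemma}\label{lem:markman}
Let $\Delta\subset X$ be smooth quasi-projective varieties, with $\Delta$ closed of even codimension $n\geq 2$. Let $C=[C^0\to C^1\to C^2]$ be a complex of vector bundles of virtual rank $2-n$. Suppose the cokernels $L$ of $C^1\to C^2$ and $L'$ of $C^{1\vee}\to C^{0\vee}$ are line bundles on $\Delta$. Then $c_n(-C)=[\Delta]$.
\end{lemma}
\begin{proof}
Let $\beta$ be the blow-up of $\Delta$, with exceptional divisor $D$. After pull-back, the two maps have locally free images $I$ and $I'$. The cohomology of $I'^\vee\to\beta^*C^1\to I$ is a vector bundle $W$ of rank $n-2$, and
\[
[W]=-\beta^*C+\epsilon,\qquad \epsilon=[\beta^*L]-[\beta^*L'^{-1}(D)].
\]
For $j>0$ the class $\beta_*c_j(\epsilon)$ is supported on $\Delta$. So it vanishes for $j<n$, and for $j=n$ it is a multiple of $[\Delta]$ that can be computed with $L,L'$ trivial. In that case $c(\epsilon)=(1-D^2)^{-1}$, and $\beta_*D^n=-[\Delta]$. Therefore $0=\beta_*c_n(W)=c_n(-C)-[\Delta]$.
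\end{proof}

The lemma applies on $P\times P$ to the complex
\begin{equation}\label{eq:C}
C=R\pi_*R\mathcal Hom(\cE_1,\cE_2),
\end{equation}
where $\cE_1,\cE_2$ are the pull-backs of $\cE$, $\pi$ is the projection along $A$, and $\Delta$ is the preimage of the diagonal. Indeed, by stability and Serre duality each cokernel has fibers of dimension one on $\Delta$ and zero elsewhere. Locally on its schematic support, duality gives a fiberwise nonzero map between $\cE_1$ and $\cE_2$, hence an isomorphism. So that support is $\Delta$.

\begin{lemma}[{Mukai; cf.~\cite[Theorem 4.1]{KLS}}]\label{lem:conn}
A connected component $X$ of $M_H(w)$ consisting of stable sheaves is all of $M_H(w)$.
\end{lemma}
\begin{proof}
Let $G$ be semistable of class $w$ and let $n=w^2+2$. On $P|_X$, the class $c_n(-R\pi_*R\mathcal Hom(G,\cE))$ is that of a fiber if $[G]\in X$. Otherwise it is the $n$-th Chern class of a bundle of rank $n-2$, hence zero. By Riemann--Roch, its numerical class does not depend on $G$.
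\end{proof}

\subsection{Lifting and polarizations}\label{subsec:lift}
The triple $(A,H,c)$ lifts to a complete discrete valuation ring $R$ finite over the Witt ring (cf.~\cite[Proposition 6.4]{FL}). To see this, note that the moduli of such triples over the Witt ring is given locally by two equations in four parameters, so its components have dimension at least $3$. A component lying in characteristic $p$ would dominate a component of the moduli of polarized abelian surfaces, which is $3$-dimensional and generically ordinary \cite{NO}. But ordinary triples lift, by Serre--Tate theory.

Say that $H$ is \emph{off the walls} if $H\cdot D\ne0$ for all $D\in\NS(A)$ with $-10r^2-32s^2\leq D^2<0$. These walls are locally finite. Polarizations off the walls are $v$-generic, by the Hodge index theorem and Lemma~\ref{lem:mukai}(i); see \cite[\S4.C]{HL} and \cite[\S2.1]{PR}. The condition passes to the geometric generic fiber of a lifting, whose N\'eron--Severi lattice embeds in $\NS(A)$. We use the following theorem \cite[Theorem 0.1]{Yo1}, \cite[Theorem 1.10]{PR}.
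\begin{itemize}
\item[$(*)$] \emph{In characteristic zero, for $H$ off the walls, $M_H(v_0)$ is non-empty and $K_H(A,v)$ is connected and simply connected.}
\end{itemize}
A $v$-generic polarization may lie on a wall. The next lemma handles this.

\begin{lemma}\label{lem:exist}
Some sheaf $F$ of class $v_0$ is semistable both for $H$ and for a polarization off the walls.
\end{lemma}
\begin{proof}
Take $H'$ in a chamber whose closure contains $H$. By $(*)$ and properness of the relative moduli space \cite{La}, there is an $H'$-semistable sheaf of class $v_0$. It is slope semistable for $H$. We are done if $r=0$ or if it is $\mu_H$-stable.

Otherwise let $G_i$ be its torsion-free $\mu_H$-stable factors, of classes $u_i=(r_i,c_i,s_i)$. In the identity
\[
\frac{2\langle u_i,u_j\rangle}{r_ir_j}=\frac{u_i^2}{r_i^2}+\frac{u_j^2}{r_j^2}-\Big(\frac{c_i}{r_i}-\frac{c_j}{r_j}\Big)^2,
\]
the right side is nonnegative, and vanishes only if $u_i,u_j$ are isotropic and proportional. So $v_0^2=2$ forces exactly two factors, with $u_i^2=0$ and $\langle u_1,u_2\rangle=1$; in particular $c_1/r_1\neq c_2/r_2$. They are locally free because $v(G_i^{\vee\vee})^2\geq0$.

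Number them so that $s_1/r_1\leq s_2/r_2$. As $\chi(G_2,G_1)=-1$, there is a non-split extension $0\to G_1\to F\to G_2\to0$. Its only proper saturated subsheaf of the same $H$-slope is $G_1$, since another would split it. So $F$ is $H$-semistable, and it is slope stable for nearby polarizations with $\mu(G_1)<\mu(G_2)$.
\end{proof}

\subsection{The singular sixfold}
For $E$ of class $nv_0$, the exchange of translations and twists by $\Phi$ gives
\[
a(E_t)=a(E)+n\phi(t),\qquad \phi=\begin{pmatrix}\varphi_c&r\\-s&\varphi_{\hat c}\end{pmatrix},\qquad \hat c=c_1(\Phi F),
\]
as in \cite[\S4]{Yo1}. Here $\varphi_c\colon A\to\widehat A$ is the usual homomorphism. Both $\varphi_{\hat c}\varphi_c$ and $\varphi_c\varphi_{\hat c}$ equal $-c^2/2$, and $c^2/2-rs=1$. So $\phi$ is an isomorphism, with inverse $\left(\begin{smallmatrix}-\varphi_{\hat c}&r\\-s&-\varphi_c\end{smallmatrix}\right)$.

Thus $t\mapsto F_t$ is a closed immersion of $T$ into the smooth fourfold $M_H(v_0)$. It is an isomorphism by Lemma~\ref{lem:conn}. Replacing $F$ by a suitable $F_t$, we arrange that
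\begin{equation}\label{eq:sym}
\iota^*F_t\cong F_{-t}\qquad\text{for all }t\in T.
\end{equation}
Put $M=M_H(v)$ and let $K$ be the fiber of $a$ through $F^{\oplus2}$. The action map $K\times T\to M$ is a base change of $2\phi$, hence finite, \'etale and surjective. So all fibers of $a$ are isomorphic to $K$, and $\tK$ is the blow-up of $K$ along its reduced singular locus. Let
\[
\Sigma=\{[F_t\oplus F_{-t}]:t\in T\},\qquad \Omega=\{[F_t^{\oplus2}]:t\in T[2]\}.
\]
The stable locus of $K$ is $K^s=K\setminus\Sigma$.

\begin{lemma}\label{lem:normal}
Stable sheaves are dense in the stack of semistable sheaves of class $v$. The schemes $M$ and $K$ are normal and irreducible, and $\dim K=6$.
\end{lemma}
\begin{proof}
The local equations give expected dimension $v^2+1=9$ at every point of the stack. It is smooth of that dimension at simple sheaves. The strictly semistable sheaves are extensions of some $F_{t'}$ by some $F_t$, and have dimension at most $3+3+2=8$. The non-simple ones are split or have $t=t'$, and have dimension at most $6$. So the stack is a local complete intersection, regular in codimension $2$, with dense stable locus. It is therefore normal, and so are $M$ and $K$.

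If a connected component of $K$ missed the connected set $\Sigma$, its $T$-orbit would be a component of $M$ consisting of stable sheaves. Lemma~\ref{lem:conn} excludes this.
\end{proof}

\begin{lemma}\label{lem:bir}
Let $\Psi\colon\Db(A)\to\Db(B)$ be a Fourier--Mukai equivalence of abelian surfaces. Suppose it sends one sheaf in $M_H(v_0)$ to an $H'$-semistable sheaf of class $v_0'$, where $H'$ is $2v_0'$-generic. Then $\Psi$ induces a birational map $M\dashrightarrow M_{H'}(2v_0')$.
\end{lemma}
\begin{proof}
The semistable sheaves with semistable image form an open substack. It contains the sum of two copies of the given sheaf, and $\Psi$ identifies it with the corresponding open substack for $\Psi^{-1}$. Apply Lemma~\ref{lem:normal} on both sides.
\end{proof}

\subsection{The double cover}\label{subsec:cover}
A \emph{linearization} of $E$ is a map $\lambda\colon\iota^*E\to E$ with $\lambda\circ\iota^*\lambda=1$. Since $p\neq2$, the deformations of $(E,\lambda)$ are governed by the invariant parts $\Ext^1(E,E)^\iota$ and $\Ext^2(E,E)_0^\iota$. They stay in one fiber of $a$, because $\iota$ has \'etale fixed scheme on the target of $a$. Serre duality respects invariant parts, because $\iota$ acts trivially on $H^2(\cO_A)$.

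Let $Q'$ be the scheme of linearizations of the universal quotient over $Q\times_MK$. It is affine over $K$, and carries commuting actions of $\PGL_m$ and of $\tau\colon\lambda\mapsto-\lambda$. Its $\PGL_m$-orbits are as follows.
\begin{itemize}
\item A stable sheaf has either no linearization or exactly two, $\pm\lambda$, and these are not isomorphic.
\item Over $\Sigma\setminus\Omega$, a linearized sheaf containing $F_t$ also contains $F_{-t}$. So it is $F_t\oplus\iota^*F_t$, with $\lambda$ exchanging the summands.
\item For $t\in T[2]$, the sheaf $F_t$ has two linearizations $F_t^\pm$. By \eqref{eq:sym}, $\iota$ acts as $-1$ on $V=\Ext^1(F_t,F_t)\cong k^4$. So an extension of $F_t^+$ by itself, or of $F_t^-$ by itself, is split and rigid. These orbits are open. They are also closed, having minimal dimension, and \emph{we remove them from $Q'$}. The other pairs over $[F_t^{\oplus 2}]$ degenerate to $F_t^+\oplus F_t^-$, whose orbit is closed.
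\end{itemize}
Put $Y=Q'\git\PGL_m$, and let $Y^s\subset Y^\circ\subset Y$ be the preimages of $K^s$ and $K\setminus\Omega$. Let $\omega$ be the symplectic form on $V$ given by Serre duality, and consider the variety
\[
Z=\{xy\in\Sym^2V:\ \omega(x,y)=0\}.
\]

\begin{theorem}\label{thm:cover}
We have $K=Y/\tau$. The scheme $Y^\circ$ is a smooth irreducible sixfold. The fixed locus of $\tau$ in it is the preimage of $\Sigma\setminus\Omega$, and has codimension $2$. At each point of $\Omega$, the completed local ring of $K$ is $\widehat\cO_{Z,0}$.
\end{theorem}
\begin{proof}
We use Luna's slice theorem in the form of \cite[\S7]{BR}. Let a reductive group $G$ act on an affine scheme $X$ of finite type, and let $x$ have closed orbit and smooth linearly reductive stabilizer $N$. Then there is an $N$-stable affine $S\subset X$ through $x$ such that $S\git N\to X\git G$ is \'etale, with base change $G\times^NS\to X$. (The case of schemes follows by embedding $X$ in a representation.) For us, $\widehat\cO_{S,x}$ is the hull of the pair $x$.

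\emph{Outside $\Omega$.} Here $\End(E)^\iota=k$, so $\Ext^2(E,E)_0^\iota=0$ and the stabilizer in $\PGL_m$ is trivial. Hence $Q'$ is a principal bundle over $Y^\circ$, and $Y^\circ$ is smooth with tangent spaces $\Ext^1(E,E)^\iota$. At $E=F_t\oplus F_{-t}$ this space is
\[
\Ext^1(F_t,F_t)\oplus\Ext^1(F_t,F_{-t})\cong k^4\oplus k^2.
\]
On it $\tau$ acts through conjugation by $\operatorname{diag}(1,-1)$, that is, by $1$ on $k^4$ and by $-1$ on $k^2$.

\emph{Over $\Omega$.} Let $E=F_t^+\oplus F_t^-$. Then $\Ext^i(E,E)=\Ext^i(F_t,F_t)\otimes\mathfrak{gl}_2$, and $\iota$ acts on $\mathfrak{gl}_2$ by conjugation by $\operatorname{diag}(1,-1)$. So the obstruction space is the line of traceless diagonal matrices, and
\[
\Ext^1(E,E)^\iota=\Big\{\begin{pmatrix}0&x\\y&0\end{pmatrix}:x,y\in V\Big\},\qquad
\begin{pmatrix}0&x\\y&0\end{pmatrix}^2=\omega(x,y)\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The stabilizer in $\PGL_m\times\langle\tau\rangle$ is the normalizer $N=\mathbb G_m\rtimes\ZZ/2$ of the diagonal torus of $\PGL_2$. It is linearly reductive, and acts by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ and $(x,y)\mapsto(y,x)$.

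The slice is thus formally an $N$-stable hypersurface $f=0$ in $V\oplus V$, where $f$ has the nondegenerate quadratic part $q=\omega(x,y)$. Projecting to an isotypic component, we may assume that $N$ acts on $f$ and $q$ by the same character. Suppose $f=q+f_d+\cdots$, with $f_d$ of degree $d\geq3$. By nondegeneracy, $f_d=\partial_\xi q$ for a vector field $\xi$ with coefficients of degree $d-1$. By averaging we can take $\xi$ invariant. The equivariant substitution $z\mapsto z-\xi(z)$ then removes $f_d$. In the limit $f=q$.

The $\mathbb G_m$-invariant functions on $V\oplus V$ are generated by $b_{ij}=x_iy_j+x_jy_i$ and $p_{ij}=x_iy_j-x_jy_i$. The exchange of $x$ and $y$ fixes $b_{ij}$ and negates $p_{ij}$, and
\[
p_{ij}p_{hl}=b_{il}b_{jh}-b_{ih}b_{jl}.
\]
So the $b_{ij}$ generate the $N$-invariants, and $\{q=0\}\git N=Z$. The completed local ring of $Y/\tau$ is therefore $\widehat\cO_{Z,0}$.

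\emph{Conclusion.} The map $Y\to K$ is quasi-finite, and $Y$ has dimension $6$ at the points over $\Sigma$. So its image is dense, and $\iota^*$ is the identity of $K$. Locally on $K^s$, a linearization is then a square root of a unit, so $Y^s\to K^s$ is an \'etale double cover. By the local descriptions, $Y/\tau$ is reduced and $Y^s/\tau$ is dense in it. Thus $Y/\tau\to K$ is bijective and birational. As $K$ is normal, it is an isomorphism by Zariski's main theorem. Finally, $Y^\circ$ is connected because $Y^\circ/\tau$ is connected and $\tau$ has fixed points.
\end{proof}

\subsection{The resolution}
Let $\widetilde Y$ be the blow-up of $Y^\circ$ along the fixed locus of $\tau$.

\begin{theorem}\label{thm:res}
The variety $\tK$ is symplectic and is a crepant resolution of $K$. Over $K\setminus\Omega$ it equals $\widetilde Y/\tau$, and its fibers over $\Omega$ are smooth quadric threefolds.
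\end{theorem}
\begin{proof}
\emph{Smoothness.} By Theorem~\ref{thm:cover}, $K$ has transversal $A_1$-singularities along $\Sigma\setminus\Omega$. So its singular locus is $\Sigma$, and outside $\Omega$ the blow-up is the smooth variety $\widetilde Y/\tau$.

Let $\LG$ be the quadric threefold of Lagrangian planes in $V$, and put
\[
\widetilde Z=\{(b,L)\in Z\times\LG:\ b\in\Sym^2L\}.
\]
This is a vector bundle over $\LG$, and maps isomorphically onto $Z$ over the tensors of rank $2$. The remaining tensors form the Veronese cone, which is irreducible of dimension $4=\dim\Sigma$. It is therefore the singular locus of $Z$. Its ideal is generated by the entries of $\wedge^2b$, so the blow-up is the closure of the graph of $b\mapsto[\wedge^2b]$. On $\widetilde Z$ this map is $(b,L)\mapsto(\wedge^2L)^{\otimes2}$, and $L\mapsto(\wedge^2L)^{\otimes2}$ embeds $\LG$. Hence the blow-up is $\widetilde Z$.

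\emph{The form.} The pairing $\sigma(\xi,\eta)=\operatorname{tr}(\xi\circ\eta)$ on $\Ext^1(E,E)^\iota$ is a $\tau$-invariant $2$-form on $Y^\circ$. It is nondegenerate by Serre duality. Near a fixed point choose coordinates with $\tau(z,x,y)=(z,-x,-y)$. Then $z$, $u=x^2$, $w=y/x$ is a typical chart of $\tK$. In it the forms $x\,dx$, $y\,dx$, $x\,dy$, $y\,dy$ are regular, and $2\,dx\wedge dy=du\wedge dw$. So $\sigma$ descends to $\widetilde Y/\tau$, with nowhere vanishing Pfaffian. The quadrics have codimension $3$, so $\sigma$ extends over them and stays nondegenerate. In particular the resolution is crepant.

Lift $(A,H,c)$ to $R$, and let $\cK$ be a fiber of $a$ in the relative moduli space \cite{La}, over a section through $a(F^{\oplus2})$. Its stable locus $\cK^s$ has special fiber $K^s$. It is smooth over $R$, because the determinant lifts and the relative action map is \'etale. The form $\sigma$ on $K^s$ is the reduction of Mukai's form on $\cK^s$, which is closed in characteristic zero \cite[\S10.3]{HL}. So $\sigma$ is closed.

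\emph{The fundamental group.} This is a birational invariant of smooth projective varieties. By Lemma~\ref{lem:exist}, and Lemma~\ref{lem:bir} with $\Psi$ the identity, we may assume $H$ is off the walls. The fibers of $\tK\to K$ are points, lines and quadric threefolds. So every finite \'etale cover of $\tK$ comes from $K$, by proper base change.

The map $K\to\cK_k$ is a universal homeomorphism and $\cK$ is proper over the complete ring $R$. Hence a finite \'etale cover of $K$ extends to $\cK$. By $(*)$, after a finite extension of $R$ it has a section over the generic fiber. This section extends over the normal scheme $\cK^s$. Its restriction to $K^s$ extends over the normal variety $K$. So $K$ and $\tK$ are simply connected.
\end{proof}

\section{A birational model of supersingular OG6 varieties}\label{sec:bir}
In this section $A$ is supersingular. Then $\NS(A)$ has rank $6$ and discriminant group $(\ZZ/p)^2$ or $(\ZZ/p)^4$ \cite[\S6]{Og}. This indefinite lattice represents $2$ over every $\ZZ_\ell$, since it has an even unimodular summand of rank at least $2$ there. By the local-global principle for indefinite lattices of rank at least $4$, it represents $2$. So every supersingular abelian surface has a principal polarization.

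\begin{lemma}\label{lem:lattice}
There is $u\in\widetilde\NS(A)$ with $u^2=0$ and $\langle u,v_0\rangle=1$.
\end{lemma}
\begin{proof}
As $\widetilde\NS(A)$ has odd discriminant, $\ZZ v_0\oplus v_0^\perp$ has index $2$ in it. So $v_0^\perp$ has the signature and discriminant form of $\langle-2\rangle\oplus\NS(A)$. These invariants determine an even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least $3$ \cite[Corollary 1.13.3]{Ni}. Hence $v_0^\perp\cong\ZZ\delta\oplus\NS(A)$ with $\delta^2=-2$. The only element of order $2$ in the discriminant group is $\delta/2$, so $u=(v_0+\delta)/2$ is integral.
\end{proof}

We use Mukai's theorem on two-dimensional moduli spaces; see \cite{Mu}, and \cite[\S3]{LZ} for characteristic $p$. Let $u$ be an isotropic Mukai vector that pairs to $1$ with some class. For a generic polarization, the stable sheaves of class $u$ form a non-empty fine moduli space $B$, an abelian surface isogenous to $A$. The universal sheaf gives an equivalence $\Psi_u\colon\Db(A)\to\Db(B)$ sending these sheaves to skyscrapers. In particular $\Psi_u(G)$ has rank $\pm\langle u,v(G)\rangle$.

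\begin{proposition}\label{prop:bir}
There are a supersingular abelian surface $B$, a symmetric theta divisor $\Theta\subset B$ and a generic polarization $H'$ such that $K$ is birational to $K_{H'}(B,(0,2\Theta,2))$.
\end{proposition}
\begin{proof}
We first find an equivalence taking $F$ to $L\otimes I_x$, where $L$ is a line bundle and $I_x$ is the ideal of a point. Apply $\Psi_{\pm u}$, with $u$ as in Lemma~\ref{lem:lattice}. The image $F'$ of $F$ has rank $\pm1$ and $e(F')=4$. If $F'$ is a shifted torsion-free sheaf, then $v(F')^2=2$ shows that it has the required form.

Otherwise apply Lemma~\ref{lem:mukai} to its cohomology sheaves, or to its torsion subsheaf. We get a triangle $G_1\to F'\to G_2$ with $e(G_1)=e(G_2)=2$. The $G_i$ are shifts of stable sheaves with isotropic classes, so $\langle v(G_1),v(G_2)\rangle=1$. A second equivalence therefore takes $G_1[1]$ to a skyscraper $k_x$. It takes $G_2$ to an object of rank $\pm1$ with $e=2$, which is a shifted line bundle $L[j]$ by Lemma~\ref{lem:mukai}(iii). As $F$ is indecomposable, the connecting map $L[j]\to k_x$ is nonzero. So $j=0$ and $F$ goes to $L\otimes I_x$.

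Now twist so that $L$ is a principal polarization, and apply the Fourier transform. The map $L\to k_x$ becomes a nonzero map from the inverse of a principal polarization to a numerically trivial line bundle. Its cokernel is the restriction of the latter to a theta divisor. After a shift, a translation and a twist, we obtain an equivalence with $\Psi(F)=\cO_\Theta(\Theta)$ and $\Theta$ symmetric.

This sheaf has class $(0,\Theta,1)$ and is stable for every polarization. That is clear if $\Theta$ is irreducible. Otherwise $\Theta=E_1+E_2$ with $E_i$ elliptic, and the proper saturated subsheaves are the $\cO_{E_i}$, which have $\chi=0$. So Lemma~\ref{lem:bir} gives a birational map $M\dashrightarrow M_{H'}(0,2\Theta,2)$. Since $\tK$ is smooth and simply connected, its rational maps to abelian varieties are constant. A general fiber of $a$ is therefore mapped into a fiber of $a$. Both are irreducible sixfolds, so they are birational.
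\end{proof}

\section{Unirationality and the Chow motive}\label{sec:proof}

\subsection{Unirationality}
\begin{proposition}\label{prop:uni}
If $A$ is supersingular, then $\tK$ is unirational and $h^0(\Omega^2_{\tK})=1$.
\end{proposition}
\begin{proof}
Let $(B,\Theta)$ be as in Proposition~\ref{prop:bir}. The system $|2\Theta|\cong\PP^3$ either embeds $B/\iota$ as a Kummer quartic, or is the product $E_1\times E_2\to\PP^1\times\PP^1$ of the quotients by $-1$. In both cases a general member $C$ is a smooth symmetric curve of genus $5$ missing $B[2]$. So $C/\iota$ has genus $3$.

Three general points of $B$ lie on a unique member $C$. Define
\[
\psi\colon B^3\dashrightarrow M_{H'}(0,2\Theta,2),\qquad (x_1,x_2,x_3)\mapsto\cO_C\Big(\sum_i\,[x_i]+[-x_i]\Big).
\]
This map is invariant under $\mathfrak W=\{\pm1\}^3\rtimes\mathfrak S_3$. Hence $a\circ\psi$ is a $(-1)$-invariant map between abelian varieties, so it is constant. Thus $\psi$ lands in one Albanese fiber.

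The differential of $\psi$ is generically injective. Indeed, a sheaf determines its support $C$, also to first order. For fixed $C$ the map is
\[
C^3\to(C/\iota)^3\to\Pic^3(C/\iota)\to\Pic^6(C).
\]
The first arrow is \'etale, the second is generically \'etale, and the third is unramified since $p\neq2$.

We obtain a dominant, separable, $\mathfrak W$-invariant map $B^3\dashrightarrow\tK$. It factors through $(B/\iota)^3$. By Shioda's theorem \cite{Sh}, the Kummer surface of a supersingular abelian surface is unirational for $p\geq3$, so $\tK$ is unirational. Moreover $H^0(\Omega^2_{\tK})$ injects into
\[
H^0(B^3,\Omega^2)^{\mathfrak W}=\big(H^0(B,\Omega^2)^{\oplus3}\big)^{\mathfrak S_3}=k.\qedhere
\]
\end{proof}

\subsection{The motive}
Call a class on a product \emph{decomposable} if it is a linear combination of exterior products. The even part of the motive of a supersingular abelian variety $B$ is of Tate type \cite{Fa}, \cite[Theorem 2.9]{FL}. So the sum of the diagonal and the graph of $\iota$ is decomposable. Letting it act as a correspondence, we get for every variety $X$:
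\begin{equation}\label{eq:even}
\text{every $\iota$-invariant class in $\CH(B\times X)$ is decomposable.}
\end{equation}

\begin{theorem}\label{thm:motive}
If $A$ is supersingular, the rational Chow motive of $\tK$ is of Tate type.
\end{theorem}
\begin{proof}
It suffices to show that the diagonal of $\tK$ is decomposable, for then the motive is a direct summand of a sum of Tate motives.

Let $P\to Y^s$ be the $\PP^{m-1}$-bundle associated with $Q'$, and let $\cE$ be the universal linearized sheaf on $P\times A$. The complex \eqref{eq:C} splits into eigencomplexes $C^+\oplus C^-$ for $\iota$. The complex $C^+$ computes the Ext groups of linearized sheaves, and has rank $2-6$. The argument following \eqref{eq:C} applies to it, so Lemma~\ref{lem:markman} gives
\[
c_6(-C^+)=[P\times_{Y^s}P].
\]
The Riemann--Roch theorems of Grothendieck and Lefschetz \cite{BFQ} give
\[
\ch C^++\ch C^-=\pi_*\big(\ch(\cE_1)^\vee\ch(\cE_2)\big),\qquad
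\ch C^+-\ch C^-=\frac14\sum_{x\in A[2]}\gamma_x^\vee\times\gamma_x.
\]
Here $\gamma_x$ is the difference of the Chern characters of the two eigenparts of the derived restriction of $\cE$ to $P\times\{x\}$. The second class is visibly decomposable. So is the first, by \eqref{eq:even} applied to $\ch(\cE)$.

Decomposable classes form a ring, so $c_6(-C^+)$ is decomposable. Multiply it by the $(m-1)$-st power of a relatively ample class on each factor, and push it forward to $K^s\times K^s$. This shows that the diagonal of $K^s$ is decomposable.

Let $D=\tK\setminus K^s$. By the localization sequence, it remains to see that all classes on $D\times\tK$ are decomposable. This can be checked on each piece of a stratification of $D$. By Theorem~\ref{thm:res}, the pieces are quadrics, which are cellular, and a projective bundle over the fixed locus of $\tau$ in $Y^\circ$. That locus is the image of the finite $\iota$-invariant map $t\mapsto F_t\oplus\iota^*F_t$ on $T\setminus T[2]$. So \eqref{eq:even}, applied to $T$, finishes the proof.
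\end{proof}

\subsection{The second cohomology}
\begin{proposition}\label{prop:H2}
If $\tK$ is $2^{nd}$-Artin supersingular, then $A$ is supersingular.
\end{proposition}
\begin{proof}
The universal quotient tensored with $(k^m)^\vee$ descends from $Q'$ to a $\tau$-invariant sheaf $\cU$ on $Y^\circ\times A$. The pull-back of $\ch_2(\cU)$ to $\widetilde Y\times A$ descends to $(\widetilde Y/\tau)\times A$. Extend it to a class $\Gamma\in\CH^2(\tK\times A)$.

Fix $L\in\widehat A$ with $L^2\not\cong\cO_A$, and let $\cF$ be the family $(F_{(x,L)})_{x\in A}$. The family $\cF\oplus\iota^*\cF$ defines a map $A\to Y^\circ$. Along it, $\cU$ pulls back to $(\cF\oplus\iota^*\cF)\otimes\cV$ for a bundle $\cV$ of rank $m$ on the base. In cohomology, $\ch(\cF)$ is the pull-back of $(r,c,s)$ by the addition map. So the pull-back of $\ch_2(\cU)$ acts on $H^2(A)$ by
\[
\alpha\mapsto 2ms\,\alpha+2(c\cdot\alpha)\,c_1(\cV).
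\]
The part $H^2(A)_{<1}$ of slopes less than $1$ is orthogonal to $c$. As $s\neq0$, the action is injective on it.

Let $X=A\times_{Y^\circ}\widetilde Y$, a $\PP^1$-bundle over $A$ that maps to $\tK$. The composite map of $F$-isocrystals
\[
H^2(A)\xrightarrow{\ \Gamma\ }H^2(\tK)\longrightarrow H^2(X)
\]
is the above action followed by the injection $H^2(A)\to H^2(X)$. So $H^2(A)_{<1}$ embeds in $H^2(\tK)$. The single slope of $H^2(\tK)$ is $1$, that of an ample class. Hence $H^2(A)_{<1}=0$, and $A$ is supersingular.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The first assertion is Theorem~\ref{thm:res}. Proposition~\ref{prop:uni} gives (i)$\Rightarrow$(iii) and the last assertion. Theorem~\ref{thm:motive} gives (i)$\Rightarrow$(iv), and taking realizations gives (iv)$\Rightarrow$(v)$\Rightarrow$(ii). A smooth projective unirational variety is rationally chain connected, so its Picard number equals $b_2$ \cite[Theorem 1.2]{GJ}; this gives (iii)$\Rightarrow$(ii). Finally, (ii)$\Rightarrow$(i) is Proposition~\ref{prop:H2}.\qed

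\end{document}
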